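\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\hmu}{\widehat{\boldsymbol{\mu}}}
\newcommand{\hG}{\widehat{G}}
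\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\hSig}{\widehat{\mathrm{Sig}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sinc}{sinc}

\title[Moment problems for expected signatures]{Moment problems for expected signatures: a sharp Carleman condition and correlated augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the partially symmetrized expected signature of a path $Y=(A,X)$ determines its law. Hager and Pelizzari proved that it does if $X$ has moment-determinate marginals and $A$ is deterministic and sufficiently rich. They left open the case of a correlated semimartingale $A$. We extend their theorem to random $A$ of bounded variation and to semimartingales, with arbitrary dependence between $A$ and $X$. We impose three conditions on the law of $A$, none of which can be dropped. For deterministic $A$ they reduce to the absence of tree-like pieces, which is also necessary. The main tool is a Carleman theorem for signatures that needs no augmentation and is sharp at every tensor level. In particular, an expected signature with $|\bmu_n|^{1/n}\le(\log n)^{o(1)}$ determines the law of the signature, whereas the bound $(\log n)^{\varepsilon}$ is insufficient for every $\varepsilon>0$.
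\end{abstract}

\maketitle

\section{Introduction}

Since the work of Chen \cite{Chen} and Lyons \cite{Lyons}, the iterated integrals of a path $Y:[0,T]\to\R^d$ have served as the monomials of path space. They make up the signature $\Sig(Y)_{0,T}$, which identifies $Y$ up to tree-like equivalence \cite{HL,BGLY}. For random $Y$, the expected signature $\bmu=(\bmu_n)_{n\ge0}$ is thus a moment sequence, and one asks when it determines the law.

Two kinds of answer are known. The first restricts the growth of $\bmu$. Chevyrev and Lyons \cite{CL} proved that $\bmu$ determines the law of the signature if $\sum_n|\bmu_n|\lambda^n$ has infinite radius of convergence. Under the same hypothesis, linear functionals of the signature are dense in $L^q$ \cite{CFLLOT}. The hypothesis fails for Brownian motion stopped on leaving a disc \cite{BDMN}. A positive radius was shown to suffice within restricted classes of laws in \cite{CL,LLN}, and recently without restriction by Zhao \cite[Corollary~19.2]{Zhao}. This is the weakest growth condition we know of in the literature. On the real line it amounts to an exponential moment, so it stops short of Carleman's criterion \cite{Carleman}.

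The second kind of answer uses structure. Hager and Pelizzari \cite{HP} split the alphabet as $\cA=\cA'\,\dot\cup\,\cA''$ and the path as $Y=(A,X)$, and they let the letters of $\cA''$ commute. This gives the partially symmetrized signature $\hSig(Y)$ and its expectation $\hmu$. They prove \cite[Theorem~1.5]{HP} that $\hmu$ determines the law of $X$ if the one-dimensional marginals of $X$ are moment-determinate and $A$ is a deterministic path of bounded variation satisfying a totality condition. They also treat a Brownian motion $A$ independent of $X$, and they leave general and correlated semimartingales $A$ open \cite[Remark~4.7]{HP}.

In this paper we find the exact growth threshold, and we use it to extend the theorem of Hager and Pelizzari to random and correlated augmentations. We allow $\cA''=\emptyset$, in which case $\hSig$ is the ordinary signature. Let $|\cdot|$ be the $\ell^1$-norm on each tensor level, and set
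\[
\rho_k:=1\vee\max_{2^k<n\le 2^{k+1}}|\hmu_n|^{1/n},\qquad k\ge0 .
\]
The \emph{Carleman condition of order $j\ge1$} is
\begin{equation}\tag{$\mathrm C_j$}\label{Cj}
\sum_{k\ge0}\rho_k^{-j}=\infty .
\end{equation}
We write $\hG$ for the group-like elements, and $\hG_+$ for those $S\in\hG$ with $\sup_{n\ge1}|S_n|^{1/n}<\infty$. The set $\hG_+$ contains $\hSig(Y)$ for every weakly geometric rough path $Y$.

\begin{theorem}\label{thm:carleman}
Let $\PP$ be a probability measure on $\hG_+$ whose expected signature satisfies \eqref{Cj}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $1\le q<\infty$, every function of $(S_1,\dots,S_j)$ in $L^q(\PP)$ is an $L^q(\PP)$-limit of linear functionals of $S$.
\item The law of $(S_1,\dots,S_j)$ is the same under every probability measure $\QQ$ on $\hG$ with $\hmu^\QQ=\hmu^\PP$.
\end{enumerate}
If \eqref{Cj} holds for all $j$, then linear functionals are dense in $L^q(\PP)$ and $\QQ=\PP$.
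\end{theorem}

The condition is optimal at every level and for every growth sequence.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $j\ge1$, and let $\theta_k\ge1$ satisfy $\sum_k\theta_k^{-j}<\infty$. There are two random piecewise linear paths with the same expected signature, satisfying $\rho_k\le\theta_k$ for all $k$, such that the $j$-th levels of their partially symmetrized signatures have mutually singular laws.
\end{theorem}

For $d=1$, condition $(\mathrm C_1)$ is Carleman's criterion in condensed form. A positive radius of convergence means that $(\rho_k)$ is bounded. Theorem~\ref{thm:carleman} also applies when $(\rho_k)$ is only bounded along a subsequence, or when $|\hmu_n|^{1/n}\le(\log n)^{o(1)}$. By Theorem~\ref{thm:sharp}, no bound $|\hmu_n|^{1/n}=O((\log n)^\varepsilon)$ with $\varepsilon>0$ forces determinacy when $d\ge2$. In particular, the literal analogue $\sum_n(n!\,|\bmu_n|)^{-1/n}=\infty$ of Carleman's criterion is not sufficient.

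We turn to augmentations. Let $Y=(A,X)$ be a continuous process with $Y_0=0$, of one of the following two types.
\begin{itemize}[leftmargin=3.2em]
\item[(BV)] The paths of $A$ have bounded variation, $\hmu$ exists, and $\sup_{t\le T}\E[|X_t|^n\mid A]<\infty$ almost surely for all $n$.
\item[(SM)] $Y=M+V$ is a semimartingale such that $[M]_T$ and the total variation of $V$ have moments of all orders. Signatures are taken in the Stratonovich sense.
\end{itemize}
Conditional expectations in (BV) refer to a regular conditional law. We call a path $A$ \emph{reduced} if $t\mapsto\Sig(A)_{0,t}$ is injective. This means that $A$ has no constant or tree-like piece.

\begin{theorem}\label{thm:aug}
Let $\PP$ and $\QQ$ be laws of processes $Y=(A,X)$, both of type \textup{(BV)} or both of type \textup{(SM)}, under which $A$ has the same law. Assume that
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $A$ is almost surely reduced;
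\item $A$ is almost surely equal to a Borel function of $\Sig(A)_{0,T}$;
\item the expected signature of $A$ satisfies \eqref{Cj} for all $j$.
\end{enumerate}
If every $X^b_t$, $b\in\cA''$, $t\in[0,T]$, is moment-determinate under $\PP$, then
\[
\hmu^\PP=\hmu^\QQ\quad\Longleftrightarrow\quad\PP=\QQ .
\]
\end{theorem}

No independence is assumed, and no growth condition is placed on $\hmu$ beyond the words in $\cA'$. Given (A1), condition (A2) only fixes the parametrization of $A$. None of the three conditions can be dropped, and (A3) cannot be replaced by a weaker bound on $(\rho_k)$; see Corollary~\ref{cor:det} and Section~\ref{sec:sharp}.

For deterministic $A$, conditions (A2) and (A3) are automatic. The moment bound in (BV) then says that the correlators of $X$ are finite and continuous, as in \cite[Corollary~1.4]{HP}, and it can be relaxed (Remark~\ref{rem:weak}). We obtain the definitive form of \cite[Theorem~1.5]{HP}.

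\begin{corollary}\label{cor:det}
Let $\cA''\ne\emptyset$ and let $A$ be a deterministic continuous path of bounded variation. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is reduced;
\item $\hmu^\PP=\hmu^\QQ$ implies $\PP=\QQ$, for all laws of type \textup{(BV)} with augmentation $A$ such that the marginals $X^b_t$ are moment-determinate under $\PP$;
\item $X\mapsto\hSig(A,X)_{0,T}$ is injective on continuous paths starting at $0$.
\end{enumerate}
The totality condition \cite[Assumption~2.3]{HP} is strictly stronger than \textup{(a)}.
\end{corollary}

For correlated Brownian augmentations the answer depends on the dimension, in contrast with the independent case \cite[Proposition~4.6]{HP}.

\begin{corollary}\label{cor:BM}
Let $\PP,\QQ$ be of type \textup{(SM)}, let $A$ be an $m$-dimensional standard Brownian motion under both, and let the marginals $X^b_t$ be moment-determinate under $\PP$. If $m\ge2$, then $\hmu^\PP=\hmu^\QQ$ implies $\PP=\QQ$. For $m=1$ this is false, even if $X$ is also a Brownian motion.
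\end{corollary}

To prove Theorem~\ref{thm:carleman}, we approximate $\exp(\ii t\langle[w],S\rangle)$ by a product with one factor for each dyadic block of levels. The factors come from truncations of the unitary developments of \cite{CL}, so they are polynomials of modulus at most nearly one. For $|w|=j$, the $k$-th factor advances $t$ by a multiple of $\rho_k^{-j}$, which explains \eqref{Cj}. In Theorem~\ref{thm:aug}, the obstacle is the It\^o--Stratonovich correction between $A$ and $X$. We remove it by combining the uniqueness theorem of \cite{BGLY} with the superposition principle of \cite{AT}.

Two limits should be noted. Condition \eqref{Cj} is optimal as a growth condition, but like Carleman's it is not necessary for an individual law. Also, when $A$ has unbounded variation we require $X$ to be a semimartingale, so a fractional process correlated with a Brownian $A$ is not covered.

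\section{Preliminaries}

\subsection{The partially symmetrized tensor algebra}
Let $|\cA|=d$ and $\cA'\neq\emptyset$. Following \cite{HP}, we identify two words if they differ by exchanges of adjacent letters of $\cA''$. The class of a word $w$ has a unique form
\[
[w]=\alpha_0\,i_1\,\alpha_1\cdots i_k\,\alpha_k ,
\]
where $i_l\in\cA'$ and the $\alpha_l$ are multi-indices over $\cA''$. Let $\widehat T$ be the algebra of real formal series in the symbols $e_{[w]}$, with $e_{[w]}e_{[v]}=e_{[wv]}$. We write $\langle[w],x\rangle$ for the coefficients of $x$, and $x_n$ for its part at level $|w|=n$. There are at most $d^n$ classes at level $n$, and the $\ell^1$-norm is submultiplicative.

The algebra $\widehat T$ is a graded Hopf algebra in which the letters are primitive \cite[Proposition~3.12]{HP}. Its antipode reverses words and changes the sign of each letter. The group $\hG$ consists of the $S$ with $S_0=1$ and $\Delta S=S\boxtimes S$, and the inverse of $S$ is its antipode.

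A \emph{linear functional} is a finite complex linear combination of the maps $S\mapsto\langle[w],S\rangle$. On $\hG$ these form an algebra $\cL$, which is closed under complex conjugation. Hence, if the expected signature $\hmu=\E[S]$ of a random $S\in\hG$ exists, then all elements of $\cL$ have moments of all orders.

\subsection{Paths and signatures}
We refer to \cite{FV} for rough paths. For a weakly geometric rough path $Y$, the element $\hSig(Y)_{s,t}$ is the image of the signature in $\widehat T$. It lies in $\hG_+$ by factorial decay. This covers continuous semimartingales with their Stratonovich lift. For $Y=(A,X)$ of bounded variation, summing over each class gives
\begin{equation}\label{eq:formula}
\langle\alpha_0i_1\alpha_1\cdots i_k\alpha_k,\hSig(Y)_{0,t}\rangle
=\int_{0<t_1<\dots<t_k<t}\ \prod_{l=0}^k\frac{(X_{t_{l+1}}-X_{t_l})^{\alpha_l}}{\alpha_l!}\,\dd A^{i_1}_{t_1}\cdots\dd A^{i_k}_{t_k},
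\end{equation}
where $t_0=0$ and $t_{k+1}=t$. The right-hand side is continuous in $X$ for the uniform norm. It therefore defines $\hSig(Y)_{0,t}\in\hG_+$ for every continuous $X$, in agreement with \cite{HP}. Appending a letter $i\in\cA'$ to a word corresponds to integration against $\dd A^i$.

We use two facts about reduced paths.
\begin{itemize}[leftmargin=3em]
\item[(R1)] Two reduced weakly geometric $p$-rough paths with the same signature are reparametrizations of each other \cite[Lemma~4.6]{BGLY}.
\item[(R2)] A path of bounded variation with non-trivial signature has the same signature as a reduced path of bounded variation, namely the shortest such path run at constant speed \cite{HL}.
\end{itemize}

\subsection{The closure of the linear functionals}
Fix a random $S\in\hG$ with an expected signature. Let $\cC$ be the set of random variables that lie in the $L^q$-closure of $\cL$ for every $q<\infty$. By H\"older's inequality, \emph{$\cC$ is an algebra}. This is the mechanism behind Petersen's theorem \cite{Petersen}. The set $\cC$ is also closed under almost sure limits that are dominated by a random variable with moments of all orders.

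\section{A Carleman condition for signatures}

In this section $S$ has the law $\PP$ of Theorem~\ref{thm:carleman}, and $\|\cdot\|_q$ is the norm of $L^q(\PP)$.

\subsection{Moment bounds}
A single dyadic block of $\hmu$ controls all lower levels of $S$. The following lemma extends the second-moment estimate of \cite[Proposition~3.4]{CL}.

\begin{lemma}\label{lem:mom}
Let $L_k:=2^{k+1}d\rho_k$. If $q\ge1$ and $q(n_1+\dots+n_s)\le2^k$, then
\[
\Big\|\prod_{i=1}^s|S_{n_i}|\Big\|_q\le\prod_{i=1}^s\frac{L_k^{n_i}}{n_i!}.
\]
\end{lemma}

\begin{proof}
Let $1\le n\le2^k$, and choose an even integer $\kappa$ with $2^k<\kappa n\le2^{k+1}$. The $\kappa$-fold coproduct of a basis element of level $\kappa n$ is a sum of $\kappa^{\kappa n}$ tensor products of basis elements. For $|w|=n$ it follows that
\[
\E\big[\langle[w],S\rangle^\kappa\big]\le\kappa^{\kappa n}|\hmu_{\kappa n}|\le(\kappa\rho_k)^{\kappa n}.
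\]
Summing the $L^\kappa$-norms over the classes of level $n$ gives
\[
\big\||S_n|\big\|_{2^k/n}\le(d\kappa\rho_k)^n\le(L_k/n)^n\le L_k^n/n!.
\]
Now apply H\"older's inequality with the exponents $2^k/n_i$, omitting the factors with $n_i=0$.
\end{proof}

\begin{remark}
The proof does not use $S\in\hG_+$. If $(\rho_k)$ is bounded, the lemma gives $\E|S_n|\le C^n$, so that $S\in\hG_+$ almost surely. Thus Theorem~\ref{thm:carleman} contains the positive-radius theorem of \cite{Zhao}.
\end{remark}

\subsection{Truncated unitary developments}
For $r\ge0$ and an integer $D\ge0$, put
\[
B(r,D):=\sum_{n\le D}r^n|S_n|,\qquad
\cE(r,D):=\sum_{\substack{n,n'\le D\\ n+n'>D}}r^{n+n'}|S_n||S_{n'}| .
\]
Note that $1+\cE(r,D)\le B(r,D)^2$.

\begin{lemma}\label{lem:unit}
Let $a(x)=\pm\langle[w],x\rangle$ with $|w|=j\ge1$. There are $c>0$ and real linear forms $g_n$ on the $n$-th level, with $|g_n(x)|\le|x|$, $g_n=0$ for $n<j$ and $g_j=ca$, that have the following property. For all $S\in\hG$, $r\ge0$ and $D\ge0$,
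\[
g:=\sum_{n\le D}r^ng_n(S_n)\quad\text{and}\quad u(r,D):=1+\ii g-g^2
\qquad\text{satisfy}\qquad |u(r,D)|\le1+\cE(r,D).
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of maps $M$ that send the letters to skew-Hermitian contractions of a finite-dimensional Hilbert space, the images of $\cA''$ commuting with each other. Each $M$ extends to an algebra morphism on finite series. It satisfies $\|M(x_n)\|_{\rm op}\le|x_n|$ and turns the antipode into the adjoint. Hence $\sum_{n+n'=N}M(S_n)^*M(S_{n'})=0$ for $N\ge1$. For $U:=\sum_{n\le D}r^nM(S_n)$ we obtain
\begin{equation}\label{eq:U}
\|U\|_{\rm op}^2=\|U^*U\|_{\rm op}\le1+\cE(r,D).
\end{equation}

Next we show that $\mathcal M$ separates finite series. For $\cA''=\emptyset$ this is due to \cite{CL}, and tridiagonal matrices were used for this purpose in \cite{LLNT}. Let $x\ne0$ be a finite series, and let $i_1,\dots,i_k$ be the $\cA'$-letters of a class in its support. On $\mathbb C^{k+1}$, with matrix units $E_{l,l'}$, $0\le l,l'\le k$, put
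\[
M(i)=\varepsilon\sum_{l:\,i_l=i}(E_{l-1,l}-E_{l,l-1})\quad(i\in\cA'),\qquad
M(b)=\ii\operatorname{diag}(\xi^b_0,\dots,\xi^b_k)\quad(b\in\cA'').
\]
The $(0,k)$ entry of $M(x)$ is a polynomial in $(\varepsilon,\xi)$. To pass from $0$ to $k$ in $k$ steps one must step up every time. So the coefficient of $\varepsilon^k$ is
\[
\sum_{\alpha_0,\dots,\alpha_k}\langle\alpha_0i_1\alpha_1\cdots i_k\alpha_k,x\rangle\prod_{l=0}^k(\ii\xi_l)^{\alpha_l},
\]
which is a non-zero polynomial in $\xi$. Thus $M(x)\neq0$ for some small real $\varepsilon,\xi$, and then $M\in\mathcal M$.

Consequently the forms $x\mapsto\operatorname{Re}\langle M(x)v,v'\rangle$, with $M\in\mathcal M$ and unit vectors $v,v'$, span the dual of the finite-dimensional space of series of level at most $j$. For some $c>0$, the form $ca$ agrees on this space with a finite combination of them whose coefficients have absolute sum at most one. Let $g_n$ be the restriction of this combination to level $n$. By \eqref{eq:U}, $g^2\le1+\cE$, where $\cE=\cE(r,D)$. Therefore
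\[
|u|^2=1+g^2(g^2-1)\le1+(1+\cE)\cE\le(1+\cE)^2 .\qedhere
\]
\end{proof}

\subsection{Products over dyadic blocks}
We first discard the blocks that follow a sudden increase of $\rho_k$. Let
\[
\cK:=\{k\ge0:\ \rho_k\le2^{k-l}\rho_l\ \text{ for all }l\le k\}.
\]

\begin{lemma}\label{lem:K}
If \eqref{Cj} holds, then $\sum_{k\in\cK}\rho_k^{-j}=\infty$.
\end{lemma}

\begin{proof}
The set $\cK$ consists of the indices at which $2^k/\rho_k$ attains its running maximum. If $l$ is the largest element of $\cK$ not exceeding $k$, then $\rho_k^{-1}\le2^{l-k}\rho_l^{-1}$. Hence $\sum_{k\ge0}\rho_k^{-j}\le2\sum_{l\in\cK}\rho_l^{-j}$.
\end{proof}

\begin{proposition}\label{prop:prod}
Let $q\ge2$ be a power of two, let $D_k:=2^k/(4q)$, and let $\varepsilon>0$ be so small that $\delta:=8dq\varepsilon\le(512e^4)^{-1}$. Let $F\subset\cK$ be finite, with $D_k\ge1$ and $0\le r_k\le\varepsilon/\rho_k$ for $k\in F$. Then
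\[
\Big\|\prod_{k\in F}u(r_k,D_k)\Big\|_q\le2 .
\]
\end{proposition}

\begin{proof}
Write $\cE_k=\cE(r_k,D_k)$ and $B_k=B(r_k,D_k)$, and let all indices range over $F$. By Lemma~\ref{lem:unit} and telescoping,
\begin{equation}\label{eq:tele}
\prod_k|u(r_k,D_k)|\le\prod_k(1+\cE_k)\le1+\sum_k\cE_k\prod_{l<k}B_l^2 .
\end{equation}
The $k$-th summand is a non-negative combination of products of the $|S_n|$, of total level at most $2\sum_{l\le k}D_l\le2^k/q$. By Lemma~\ref{lem:mom}, its $L^q$-norm is at most the number obtained by replacing every $|S_n|$ with $L_k^n/n!$. Since $k\in\cK$, we have
\[
r_lL_k\le2d\varepsilon\,2^k\,2^{k-l}=\delta\,4^{k-l}D_l\qquad(l\le k).
\]
After the replacement, $\cE_k$ is at most
\[
\sum_{n+n'>D_k}\frac{(\delta D_k)^{n+n'}}{n!\,n'!}\le\delta^{D_k}e^{2D_k},
\]
and $B_l$ is at most $\sum_{n\le D_l}(4^{k-l}D_l)^n/n!\le(4^{k-l}e)^{D_l}$. Moreover,
\[
\prod_{l<k}(4^{k-l}e)^{2D_l}\le\exp\Big(2D_k\sum_{s\ge1}2^{-s}(1+s\log4)\Big)=(16e)^{2D_k}.
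\]
The $k$-th summand in \eqref{eq:tele} thus has norm at most $(256e^4\delta)^{D_k}\le2^{-D_k}$. The $D_k$ are distinct positive integers, so these bounds add up to at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carleman}]
(i) Let $a=\pm\langle[w],S\rangle$ with $|w|=j$, and let $t>0$. We show that $e^{\ii ta}\in\cC$. Fix $q$ and $\varepsilon$ as in Proposition~\ref{prop:prod}. By Lemma~\ref{lem:K}, we can choose a finite set $F\subset\cK$ with $D_k\ge j$ on $F$, and numbers $0\le r_k\le\varepsilon/\rho_k\le\varepsilon$, such that
\[
c\sum_{k\in F}r_k^j=t .
\]
Then $\Pi_\varepsilon:=\prod_{k\in F}u(r_k,D_k)$ belongs to $\cL$, and $\|\Pi_\varepsilon\|_q\le2$.

Fix $S\in\hG_+$, say with $|S_n|\le R^n$ for all $n$. If $\varepsilon R\le1/2$, then
\[
\Big|\sum_{n\le D_k}r_k^ng_n(S_n)-cr_k^ja\Big|\le2(r_kR)^{j+1}.
\]
For small $\varepsilon$ this gives $\log u(r_k,D_k)=\ii cr_k^ja+O(\varepsilon r_k^j)$, with a constant that does not depend on $k$ or $\varepsilon$. Summing over $F$, we see that $\Pi_\varepsilon\to e^{\ii ta}$ pointwise on $\hG_+$ as $\varepsilon\to0$. The bound in $L^q$ turns this into convergence in $L^{q/2}$. As $q$ can be arbitrarily large, $e^{\ii ta}\in\cC$.

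Since $\rho_k\ge1$, condition \eqref{Cj} implies the conditions of lower order. So the same holds for all words of length at most $j$. Because $\cC$ is an algebra, it contains every trigonometric polynomial in the coordinates of $(S_1,\dots,S_j)$. Trigonometric polynomials are dense in $L^q$ of any finite measure on a Euclidean space, and (i) follows.

(ii) Let $a$ be a real linear functional of $(S_1,\dots,S_j)$ and let $z\in\mathbb C\setminus\R$. By (i) there are $f_n\in\cL$ with $f_n\to(a-z)^{-1}$ in $L^4(\PP)$. The function $|(a-z)f_n-1|^2$ lies in $\cL$, so
\[
\E_\QQ|(a-z)f_n-1|^2=\E_\PP|(a-z)f_n-1|^2\longrightarrow0 .
\]
Since $|a-z|\ge|\operatorname{Im}z|$, we also have $f_n\to(a-z)^{-1}$ in $L^2(\QQ)$. Therefore $\E_\QQ(a-z)^{-1}=\E_\PP(a-z)^{-1}$. By Stieltjes inversion, $a$ has the same law under $\PP$ and $\QQ$. The Cram\'er--Wold theorem gives (ii).

The last assertion follows by letting $j\to\infty$, using martingale convergence for the density statement.
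\end{proof}

\begin{example}
Run a $d$-dimensional Brownian motion up to an independent time $\tau$ with $\PP(\tau>t)=\exp(-t/\log\log t)$ for large $t$. By Fawcett's formula \cite{Fawcett}, the odd levels of $\bmu$ vanish and $|\bmu_{2n}|=(d/2)^n\E[\tau^n]/n!$. Hence $|\bmu_{2n}|^{1/n}$ is of order $\log\log n$. The radius of convergence is zero, yet \eqref{Cj} holds for all $j$, and $\bmu$ determines the law of the signature.
\end{example}

\section{Augmentations and moment problems}

We now prove Theorem~\ref{thm:aug}. Only the implication from left to right needs proof, so assume $\hmu^\PP=\hmu^\QQ$. We realize both processes on the disjoint union of their probability spaces, giving each part weight $1/2$. Let $\zeta=\pm1$ label the part. In case (SM) we take $\zeta$ to be known at time $0$, so that $Y$ is of type (SM) on the union. From now on, $\E$, $\cL$ and $\cC$ refer to this space and to $S=\hSig(Y)_{0,T}$. Our assumption gives
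\begin{equation}\label{eq:orth}
\E[\zeta\Phi]=0\qquad\text{for all }\Phi\in\cC .
\end{equation}
Put $\Gamma_t:=\Sig(A)_{0,t}$. In case (SM), the coordinates of $\Gamma$ are limits in probability of Riemann sums. So in both cases $\Gamma$ is almost surely a function of $A$.

\begin{lemma}\label{lem:FA}
$F(A)\in\cC$ for every bounded Borel function $F$.
\end{lemma}

\begin{proof}
By (A2), $F(A)$ is a function of $\Gamma_T$, whose coordinates are among those of $S$. By (A3) we may apply Theorem~\ref{thm:carleman} to $\Gamma_T$.
\end{proof}

As in \cite{HP}, the last step of the proof will be Petersen's theorem \cite[Theorem~3]{Petersen}. It states that a finite positive measure on $\R^N$ is moment-determinate if its $N$ coordinate marginals are.

\begin{lemma}\label{lem:pet}
Suppose that for every $k$ there is a dense set of $(t_1,\dots,t_k)\in[0,T]^k$ such that
\begin{equation}\label{eq:corr}
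\E_\PP\Big[\one_B(A)\prod_{l=1}^kX_{t_l}^{\alpha_l}\Big]=\E_\QQ\Big[\one_B(A)\prod_{l=1}^kX_{t_l}^{\alpha_l}\Big]
\end{equation}
for all Borel sets $B$ and all multi-indices $\alpha_l$. Then $\PP=\QQ$.
\end{lemma}

\begin{proof}
A positive measure $\nu$ dominated by a determinate measure $\lambda$ is determinate. Indeed, if $\nu'$ has the moments of $\nu$, then $\lambda-\nu+\nu'$ has those of $\lambda$. So Petersen's theorem applies to the image of $\one_B(A)\PP$ under $(X_{t_1},\dots,X_{t_k})$. By \eqref{eq:corr}, the law of $(A,X_{t_1},\dots,X_{t_k})$ is the same under $\PP$ and $\QQ$. Continuity of $X$ extends this to all time tuples.
\end{proof}

\subsection{Moment determinacy for components of bounded variation}

\begin{proof}[Proof of Theorem~\ref{thm:aug} in case \textup{(BV)}]
Let $v_l$ be words in $\cA'$, let $i_l\in\cA'$, and let $\alpha_l$ be multi-indices. Since $\cL$ is an algebra and appending $i\in\cA'$ integrates against $\dd A^i$, we have
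\[
\Phi:=\prod_{l=1}^k\int_0^T\langle v_l,\Gamma_t\rangle\,X_t^{\alpha_l}\,\dd A^{i_l}_t\ \in\ \cL .
\]
By Lemma~\ref{lem:FA} and \eqref{eq:orth}, $\E_\PP[\Phi\mid A]=\E_\QQ[\Phi\mid A]$ almost surely. There are countably many such $\Phi$. Fix a reduced path $A$ for which all these identities hold, along with the bounds in (BV). The function
\[
C(t_1,\dots,t_k):=\E_\PP\Big[\prod_lX_{t_l}^{\alpha_l}\,\Big|\,A\Big]-\E_\QQ\Big[\prod_lX_{t_l}^{\alpha_l}\,\Big|\,A\Big]
\]
is continuous, by uniform integrability. Fubini's theorem gives
\[
\int_{[0,T]^k}C(t_1,\dots,t_k)\prod_{l=1}^k\langle v_l,\Gamma_{t_l}\rangle\,\dd A^{i_1}_{t_1}\cdots\dd A^{i_k}_{t_k}=0 .
\]
The functions $t\mapsto\langle v,\Gamma_t\rangle$ span a unital algebra, which separates the points of $[0,T]$ because $A$ is reduced. By the Stone--Weierstrass theorem, the measure $C\,\dd A^{i_1}\cdots\dd A^{i_k}$ vanishes for all $i_1,\dots,i_k$. So $C=0$ almost everywhere for $|\dd A|^{\otimes k}$. A reduced path is constant on no interval, so this measure has full support, and $C\equiv0$.

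Each $X^b_t$ has all moments under $\PP$. Applying $C\equiv0$ to even powers shows that the same is true under $\QQ$. We can therefore integrate $C\equiv 0$ over $\{A\in B\}$, which gives \eqref{eq:corr}. Lemma~\ref{lem:pet} concludes the proof.
\end{proof}

\begin{remark}\label{rem:weak}
For deterministic $A$, the moment bound in \textup{(BV)} can be replaced by $\int_0^T\E|X_t|^n\,|\dd A_t|<\infty$ for all $n$. The proof then gives \eqref{eq:corr} for $|\dd A|^{\otimes k}$-almost every tuple, which suffices for Lemma~\ref{lem:pet}. For $A_t=t$, this weaker bound follows from the existence of $\hmu$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Theorem~\ref{thm:aug} shows that (a) implies (b), and Dirac measures show that (b) implies (c).

Suppose that (a) fails, so that $\Sig(A)_{s,t}=1$ for some $s<t$. We construct $X\ne0$ with one non-zero component $X^b$, supported in $[s,t]$. If $A$ is constant on $[s,t]$, let $X^b$ be a smooth bump. Otherwise, let $X^b_u=A^i_u-A^i_s$ on $[s,t]$, where $A^i$ is not constant there. In the second case $(A,X)$ is, on $[s,t]$, an affine image of $A$. In both cases $\Sig(A,X)_{s,t}=1$. Chen's identity gives $\Sig(A,X)_{0,T}=\Sig(A,0)_{0,T}$, so (c) fails.

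Finally, \cite[Assumption~2.3]{HP} requires that, for each $t\in(0,T]$, certain derivatives $u\mapsto\partial_u\langle w,\Sig(A)_{u,t}\rangle$ be total in $L^2([0,t])$. If $\Sig(A)_{s,t}=1$ with $s<t$, they are all orthogonal to $\one_{[s,t]}$. Hence the assumption implies (a). A strictly increasing singular function satisfies (a) but not the assumption.
\end{proof}

\subsection{Moment determinacy for semimartingale components}
In case (SM) we shall prove that $X_t^b\in\cC$. Let $\mathbb V$ be the space of series $x=(x^w)$ indexed by the words in $\cA'$, with $x^\emptyset=1$, and give it the product topology. A \emph{test function} is a bounded $C^1$ function of finitely many coordinates, with bounded gradient. For $i\in\cA'$, put
\[
\partial_if(x):=\sum_wx^w\,\frac{\partial f}{\partial x^{wi}}(x).
\]
Call $\cT\subset\mathbb V$ \emph{transversal} if the following holds: whenever $x,x'\in\cT$ and $x'=x\otimes\Sig(\gamma)$ for a path $\gamma$ of bounded variation, we have $x=x'$.

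Fix $p\in(2,3)$. By (A1), there is a Borel set $\Omega_0\subset C([0,T];\mathbb V)$ that contains $\Gamma$ almost surely and consists of injective signature paths of weakly geometric $p$-rough paths. We also use the letter $\Gamma$ for elements of $\Omega_0$. Define
\[
\cT:=\big\{\Gamma_t:\ \Gamma\in\Omega_0,\ t>0,\ \text{the first level of $\Gamma$ has infinite variation on $[s,t]$ for all $s<t$}\big\}.
\]
This is a continuous image of a Borel set. It is therefore analytic and universally measurable \cite[Theorem~21.10]{Kechris}.

\begin{lemma}\label{lem:trans}
The set $\cT$ is transversal. Almost surely, for each $i\in\cA'$, we have $\Gamma_t\in\cT$ for $\dd[A^i]$-almost every $t$.
\end{lemma}

\begin{proof}
Let $x=\Gamma_t$ and $x'=\Gamma'_{t'}$ be distinct points of $\cT$, represented as in its definition. Suppose that $x^{-1}\otimes x'$ is the signature of a path of bounded variation. Let $s$ be the last time in $[0,t]$ at which $\Gamma$ meets $\Gamma'([0,t'])$, say $\Gamma_s=\Gamma'_{s'}$. Run $\Gamma$ backwards from $t$ to $s$, and then $\Gamma'$ forwards from $s'$ to $t'$. The resulting path is injective. After left multiplication by $x^{-1}$, it is the signature path of a reduced rough path with signature $x^{-1}\otimes x'$. By (R1) and (R2), its first level has bounded variation. Since $s<t$ or $s'<t'$, this contradicts the definition of $\cT$.

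For the second claim, recall that almost surely $[A^i]$ is constant on every interval on which $A$ has finite variation. It is enough to check this for rational intervals, where it follows by computing $[A^i]$ along a suitable sequence of partitions. So if $t>0$ and $\Gamma_t\notin\cT$, then $[A^i]$ is constant on some $[s,t]$ with $s<t$. Such $t$ lie in countably many intervals of constancy of the continuous function $[A^i]$, and these are $\dd[A^i]$-null.
\end{proof}

The next lemma says that a transversal set carries no flux whose divergence is a measure. The idea of decomposing such a flux into curves goes back to Smirnov \cite{Smirnov}. We use it in the following form \cite[Theorem~7.1]{AT}. Let $(\lambda_s)_{s\in[0,1]}$ be weakly continuous probability measures on a countable product of lines. Let $v_s$ be a Borel vector field, each coordinate of which is integrable for $\lambda_s\,\dd s$. Suppose that
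\[
\frac{\dd}{\dd s}\int f\,\dd\lambda_s=\int\nabla f\cdot v_s\,\dd\lambda_s
\]
for all test functions $f$. Then there is a random curve $(x_s)$ with absolutely continuous coordinates such that $x_s$ has law $\lambda_s$ and $\dot x_s=v_s(x_s)$ for almost every $s$.

\begin{lemma}\label{lem:flux}
Let $\nu_0$ and $\nu_i$, $i\in\cA'$, be finite signed measures on $\mathbb V$. Suppose that the $\nu_i$, $i\in\cA'$, are concentrated on a transversal Borel set $\cT_0$ and integrate every coordinate. If
\begin{equation}\label{eq:div}
\int f\,\dd\nu_0+\sum_{i\in\cA'}\int\partial_if\,\dd\nu_i=0
\end{equation}
for all test functions $f$, then all these measures vanish.
\end{lemma}

\begin{proof}
Suppose not, and normalize so that $\lambda:=|\nu_0|+\sum_i|\nu_i|$ is a probability measure. Write $\nu_0=b_0\lambda$ and $\nu_i=b_i\lambda$, with densities bounded by one and with $b_i=0$ off $\cT_0$ for $i\in\cA'$. Taking $f=1$ gives $\int b_0\,\dd\lambda=0$. Following the interpolation of Dacorogna and Moser \cite{DM}, put
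\[
\lambda_s:=\Big(1-\frac{sb_0}{2}\Big)\lambda,\qquad c^i_s:=\frac{b_i}{2-sb_0},\qquad v_s^{wi}(x):=x^wc_s^i(x).
\]
The $\lambda_s$ are probability measures, $|c_s^i|\le1$, and $c_s^i\lambda_s=\nu_i/2$. So the coordinates of $v$ are integrable, and \eqref{eq:div} is the continuity equation for $(\lambda_s,v_s)$.

Let $(x_s)$ be the random curve provided by the superposition principle. It solves $\dot x_s=x_s\otimes\dot\gamma_s$, where $\gamma_s:=\int_0^sc_u(x_u)\,\dd u$ is Lipschitz. Hence $x_{s'}=x_s\otimes\Sig(\gamma)_{s,s'}$ for $s\le s'$. By transversality, the curve visits at most one point of $\cT_0$. The first level of $x_s$ has derivative $c_s(x_s)$ and is constant on $\{s:x_s\in\cT_0\}$. So $c_s(x_s)=0$ almost everywhere on this set. Off this set, $c_s(x_s)=0$ by construction. Taking expectations, we get
\[
\tfrac12|\nu_i|(\mathbb V)=\int_0^1\!\!\int|c_s^i|\,\dd\lambda_s\,\dd s=0\qquad(i\in\cA').
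\]
Then \eqref{eq:div} gives $\nu_0=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ito}
Let $Z=X^b$ with $b\in\cA''$. For every bounded Borel function $\psi$ on $\mathbb V$, the It\^o integral $\int_0^T\psi(\Gamma_t)\,\dd Z_t$ belongs to $\cC$.
\end{proposition}

\begin{proof}
If $f$ is a test function or a polynomial in the coordinates, put
\[
J(f):=\int_0^Tf(\Gamma_t)\,\dd Z_t+\frac12\sum_{i\in\cA'}\int_0^T\partial_if(\Gamma_t)\,\dd[A^i,Z]_t .
\]
By (SM) and the Burkholder--Davis--Gundy (BDG) inequality, $J(f)$ and $\sup_t|\Gamma^w_t|$ have moments of all orders.

If $f$ is a polynomial, then $J(f)$ is the Stratonovich integral of $f(\Gamma)$ against $Z$. By the shuffle identity, it is a linear combination of the integrals $\int_0^T\langle v,\Gamma_t\rangle\circ\dd Z_t=\langle[vb],S\rangle$, where $v$ is a word in $\cA'$. Hence $J(f)\in\cL$.

Now let $f$ be a test function of the coordinates of level at most $N$. Let $H_R$ be the event that these coordinates of $\Gamma$ stay in $[-R,R]$ up to time $T$. Choose polynomials $f_n\to f$ in $C^1$ on the corresponding cube. On $H_R$, multiplying the integrands by the indicator of the cube does not change the integrals. The BDG inequality then gives $\one_{H_R}J(f_n)\to\one_{H_R}J(f)$ in every $L^q$. Since $\one_{H_R}\in\cC$ by Lemma~\ref{lem:FA}, we get $\one_{H_R}J(f)\in\cC$. Letting $R\to\infty$ shows that $J(f)\in\cC$.

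Let $1<q<\infty$, and let $\eta\in L^{q/(q-1)}$ be real and annihilate $\cL$. Then $\eta$ also annihilates $\cC$. Define
\[
\nu_0(\psi):=\E\Big[\eta\int_0^T\psi(\Gamma_t)\,\dd Z_t\Big],\qquad
\nu_i(\psi):=\frac12\,\E\Big[\eta\int_0^T\psi(\Gamma_t)\,\dd[A^i,Z]_t\Big].
\]
By the BDG inequality and dominated convergence, these are finite signed measures. The $\nu_i$ integrate every coordinate, by H\"older's inequality. The Kunita--Watanabe inequality gives $|\dd[A^i,Z]|\ll\dd[A^i]$. So by Lemma~\ref{lem:trans}, the $\nu_i$ are concentrated on a Borel subset of $\cT$. The identity $\E[\eta J(f)]=0$ is \eqref{eq:div}, and Lemma~\ref{lem:flux} yields $\nu_0=0$. By the Hahn--Banach theorem, $\int_0^T\psi(\Gamma_t)\,\dd Z_t$ lies in the $L^q$-closure of $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug} in case \textup{(SM)}]
Let $Z=X^b$, fix a metric for $\mathbb V$, and let $n\ge1$. Define $\sigma_0=0$ and
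\[
\sigma_{k+1}:=\inf\{t\ge\sigma_k:\operatorname{dist}(\Gamma_t,\Gamma_{\sigma_k})\ge1/n\},\qquad\inf\emptyset=\infty .
\]
Whether $t<\sigma_k$ holds depends only on $\Gamma|_{[0,t]}$ up to reparametrization. By (R1), on $\Omega_0$ it therefore depends only on the point $\Gamma_t$. So the analytic sets
\[
\{\Gamma_t:\Gamma\in\Omega_0,\ t<\sigma_k\}\qquad\text{and}\qquad\{\Gamma_t:\Gamma\in\Omega_0,\ t\ge\sigma_k\}
\]
are disjoint. By Lusin's separation theorem \cite[Theorem~14.7]{Kechris}, some Borel set contains the first and misses the second. Applying Proposition~\ref{prop:ito} to its indicator gives $Z_{\sigma_k\wedge T}\in\cC$.

Fix $t\in[0,T]$, and let $\tau_n$ be the last of the $\sigma_k$ in $[0,t]$. By Lemma~\ref{lem:FA} and dominated convergence,
\[
Z_{\tau_n}=\sum_k\one_{\{\sigma_k\le t<\sigma_{k+1}\}}Z_{\sigma_k\wedge T}\ \in\ \cC .
\]
We have $\operatorname{dist}(\Gamma_{\tau_n},\Gamma_t)<1/n$, and $\Gamma$ is continuous and injective on $[0,T]$. Hence $\tau_n\to t$ almost surely, and $X_t^b\in\cC$ by dominated convergence.

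As $\cC$ is an algebra, it contains every product $\one_B(A)\prod_lX_{t_l}^{\alpha_l}$. Now \eqref{eq:orth} gives \eqref{eq:corr}, and Lemma~\ref{lem:pet} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
For $m\ge2$, condition (A1) is proved in \cite{BGLQ} and (A2) in \cite{LQ}. Condition (A3) follows from Fawcett's formula $\E[\Gamma_T]=\exp(\frac T2\sum_ie_ie_i)$. So Theorem~\ref{thm:aug} applies.

For $m=1$, let $\epsilon$ be a symmetric random sign independent of $A$, and let $\tau$ be the first zero of $A$ after $T/2$. Under $\PP$, put $X=\epsilon A$. Under $\QQ$, put $X=\epsilon A$ before $\tau$ and $X=-\epsilon A$ after $\tau$. In both cases $X$ is a Brownian motion and $(A,X)$ is of type (SM). The laws differ because $\tau<T$ with positive probability.

A path that moves along a line has as signature the exponential of its increment. In particular, the signature over $[0,\tau]$ is trivial when $\tau\le T$. Under both laws we thus have $\Sig(A,X)_{0,T}=\exp(A_T(e_1+\epsilon'e_2))$, with a symmetric sign $\epsilon'$ independent of $A$. The expected signatures therefore agree.
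\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The growth condition}
We run around a fixed lattice path a random number of times. The law of this number comes from the infinite convolution used in the converse of the Denjoy--Carleman theorem; see \cite[Section~1.3]{Hormander}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\Sigma:=\sum_k\theta_k^{-j}$ and $\Lambda_k:=2^{k+1}\Sigma\,\theta_k^j$. With $\sinc z=(\sin z)/z$, let
\[
\phi(z):=\sinc(z)^2\prod_{k\ge0}\sinc(z/\Lambda_k)^{2^{k+1}}\ge0 .
\]
This is the characteristic function of a sum of independent uniform variables. The sum is bounded by $2+\sum_k2^{k+1}/\Lambda_k=3$. Moreover,
\begin{equation}\label{eq:phi}
|z|^s\phi(z)\le z^{-2}\Lambda_k^s\qquad(z\neq0,\ 1\le s\le2^{k+1}).
\end{equation}
Hence $y\mapsto\sum_{z\in\mathbb Z}\phi(z)e^{-\ii zy}$ is smooth. It is a multiple of the $2\pi$-periodization of a density supported in $[-3,3]$, so it vanishes near $y=\pi$. Differentiating there gives
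\[
\sum_{z\in\mathbb Z}(-1)^zz^s\phi(z)=0\qquad(s\ge0).
\]
The restrictions of $\phi$ to the even and to the odd integers thus have the same moments, and their common mass is at least $\phi(0)=1$. Let $K$ be distributed according to either restriction, normalized. By \eqref{eq:phi}, $\|K\|_s\le4\Lambda_k$ for $1\le s\le2^{k+1}$. Put $N:=2K+1$. The two laws of $N$ are mutually singular, have the same moments, and do not charge $0$.

Choose letters $a\in\cA'$ and $b\ne a$. Let $\gamma_1$ and $\beta$ be the unit segments in the directions $e_b$ and $e_a$. Define $\gamma_{l+1}:=\beta\gamma_l\beta^{-1}\gamma_l^{-1}$, where products are concatenations and inverses are reversals. Let $\gamma:=\gamma_j$, and let $\ell$ be its length. Then $\Sig(\gamma)=1+h$, where $h$ starts at level $j$ with $h_j=\operatorname{ad}_{e_a}^{j-1}e_b$. This element remains non-zero after partial symmetrization, because distinct words in $a$ and $b$ lie in distinct classes. The path $\gamma^N$ satisfies
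\begin{equation}\label{eq:binom}
\Sig(\gamma^N)_n=\sum_{s\le n/j}\binom Ns(h^s)_n .
\end{equation}
This is a polynomial in $N$, so the two laws give the same expected signature. Level $j$ equals $Nh_j$, so its two laws are mutually singular.

It remains to bound the growth. Let $2^k<n\le2^{k+1}$ and $1\le s\le n/j$. From $|h_l|\le\ell^l/l!$ we get $|(h^s)_n|\le(s\ell)^n/n!\le(e\ell)^n$. With $C:=16\Sigma+2$, we also have
\[
\E\Big|\binom Ns\Big|\le\frac{(2\|K\|_s+2n)^s}{s!}\le\frac{(Cn\,\theta_k^j)^s}{s!}\le\theta_k^n\,\frac{(Cn)^s}{s!}.
\]
Summing in \eqref{eq:binom} gives $|\hmu_n|\le|\bmu_n|\le(e^{C+1}\ell\,\theta_k)^n$. Dilating the path by $(e^{C+1}\ell)^{-1}$ yields $\rho_k\le\theta_k$ for all $k$.
\end{proof}

\subsection{The hypotheses on the augmentation}
Corollary~\ref{cor:det} shows that (A1) cannot be dropped from Theorem~\ref{thm:aug}. We close with examples for (A2) and (A3). In both, $A$ has bounded variation, $X$ is scalar and bounded, and $\zeta=\pm1$ is a function of $A$ with $\E[\zeta\,\Sig(A)_{0,T}]=0$. For a component $A^a$ that does not vanish identically, we take
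\[
X=\zeta A^a\ \text{ under }\PP,\qquad X=-\zeta A^a\ \text{ under }\QQ .
\]
Each coordinate of $\Sig(A,X)$ is a coordinate of $\Sig(A)$ multiplied by a power of $\pm\zeta$. Hence $\hmu^\PP=\hmu^\QQ$, although $\PP\ne\QQ$.

\begin{example}
Let $T=1$. Let $A_t=t$ or $A_t=t^2$ with equal probabilities, and let $\zeta$ record the choice. Then (A1) and (A3) hold, and only (A2) fails.
\end{example}

\begin{example}
Let $|\cA'|\ge2$, and let $\theta_k\ge1$ satisfy $\sum_k\theta_k^{-j}<\infty$ for some $j$. We may assume $j\ge2$. In the proof of Theorem~\ref{thm:sharp}, take $a,b\in\cA'$ and draw $K$ from the average of its two laws. Put $\zeta=(-1)^K$. Let $A$ be the reduced constant-speed path obtained from the dilated path $\gamma^N$ by cancelling backtracks. It is uniformly bounded because $\gamma$ is a loop. Its signature determines $N$, so (A1) and (A2) hold. Its expected signature satisfies $\rho_k\le\theta_k$. Thus no bound on $(\rho_k)$ that allows (A3) to fail is sufficient in Theorem~\ref{thm:aug}.
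\end{example}

\end{document}
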